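\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\HG}{\mathcal{G}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ol}{\overline}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Corona theorem and stable rank for multiplier algebras on the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines when the corona theorem holds for the multiplier algebra $M(\HH)$ of a Hilbert space $\HH\subseteq H^2$ on which the backward shift is a contraction. It holds, for finitely or infinitely many functions, if and only if
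\[
\lim_{n\to\infty}\|\phi^n\|_{M(\HH)}^{1/n}=\|\phi\|_\infty\quad\forall\ \phi\in M(\HH).
\]
Every space with a concave shift meets this criterion. For the Dirichlet-type spaces $D(\mu)$ we prove more: each corona pair $f,g\in M\big(D(\mu)\big)$ admits a multiplier $h$ such that $f+gh$ is invertible. Thus $M\big(D(\mu)\big)$ has Bass stable rank one for every $\mu$. This extends Treil's theorem for $H^\infty$ and gives a new proof of it.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Holomorphic space $\HH$}
Let $\D$ be the unit disk and $\T$ its boundary, with normalized measures $dA$ and $dm$. Write $Lh=(h-h(0))/z$ for the backward shift. We consider Hilbert spaces $\HH$ of holomorphic functions on $\D$ such that
\begin{equation}\label{class}
\begin{cases}
\{0\}\ne\HH\subseteq H^2\ \text{ with continuous inclusion};\\
L\HH\subseteq\HH\ \text{ and }\ \|Lh\|\le\|h\|\quad\forall\ h\in\HH.
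\end{cases}
\end{equation}
If the reproducing kernel is normalized, that is, $K(z,0)=1$, then the second condition gives $\|Lh\|^2\le\|h\|^2-|h(0)|^2$ and so implies the first.

The class \eqref{class} contains the de Branges--Rovnyak spaces of every rank, and all spaces with $\|h\|^2=\sum w_n|\hat h(n)|^2$ and $0<w_0\le w_1\le\cdots$. It also contains the Dirichlet-type spaces of Richter and Aleman (see \cite{RS91,Al93}). For a finite positive measure $\mu$ on $\ol\D$ these are defined by
\[
\|h\|^2_{D(\mu)}=\|h\|_{H^2}^2+\int_{\ol\D}D_\lambda(h)\,d\mu(\lambda),\qquad
D_\lambda(h)=\int_\T\left|\frac{h(\zeta)-h(\lambda)}{\zeta-\lambda}\right|^2dm(\zeta),
\]
where $D_\lambda(h)=\infty$ if $h$ has no nontangential limit at $\lambda\in\T$. Suitable measures give $H^2$, the Dirichlet space $\mathscr D$ and the power weighted spaces $\mathscr D_\alpha$ between them.

We say that a reproducing kernel Hilbert space of holomorphic functions on $\D$ has a \emph{concave shift} if its kernel is normalized, it is invariant under $M_z$ and $L$, and
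\[
\|z^2h\|^2-2\|zh\|^2+\|h\|^2\le0\quad\text{for all }h.
\]
Every $D(\mu)$ has a concave shift, but not conversely. Luo and Rydhe \cite{LR26} recently showed that all spaces with a concave shift are complete Nevanlinna--Pick spaces.

\subsection{Corona principle for multiplier algebra $M(\HH)$}
Let $M(\HH)$ be the algebra of holomorphic $\phi$ with $\phi\HH\subseteq\HH$. For finite or countable columns $F=(f_j)$ and $G=(g_j)$ put
\[
F\cdot G=\sum_jf_jg_j,\qquad |F|^2=F\cdot\ol F,\qquad
\|F\|_M^2=\sup_{\|h\|\le1}\sum_j\|f_jh\|^2 .
\]
We call $F$ a \emph{column multiplier} if $\|F\|_M<\infty$. Testing the adjoint on reproducing kernels gives $\|F\|_\infty\le\|F\|_M$.

Luo \cite{Lu22} proved the corona theorem for $M\big(D(\mu)\big)$. Since it fails for the Salas space constructed in \cite{AHMR17}, he asked which complete Nevanlinna--Pick spaces satisfy it. The Salas space has increasing weights, so both examples belong to the class \eqref{class}. Our first result answers the question throughout this class, and it does not need the Pick property.

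\begin{theorem}\label{t1}
If $\HH$ satisfies \eqref{class}, then the following are equivalent:
\begin{itemize}
\item[\rm(i)] $\D$ is dense in the maximal ideal space of $M(\HH)$; that is, whenever $f_1,\dots,f_n\in M(\HH)$ and $\inf_\D\sum|f_j|>0$, there are $g_1,\dots,g_n\in M(\HH)$ with $\sum f_jg_j=1$;
\item[\rm(ii)] every $\phi\in M(\HH)$ with $\inf_\D|\phi|>0$ is invertible in $M(\HH)$;
\item[\rm(iii)] $\lim_n\|\phi^n\|_M^{1/n}=\|\phi\|_\infty$ for every $\phi\in M(\HH)$;
\item[\rm(iv)] for every finite or countable column multiplier $F$ with $\inf_\D|F|>0$ there is a column multiplier $G$ with $F\cdot G=1$.
\end{itemize}
\end{theorem}

Condition (iii) can often be checked with a product rule. This is how we obtain the next statement.

\begin{cor}\label{c1}
If $\HH$ has a concave shift, then {\rm(i)--(iv)} hold. When $\|F\|_M\le1$ and $|F|\ge\delta$ on $\D$, the solution in {\rm(iv)} can be chosen with $\|G\|_M$ bounded in terms of $\delta$ alone.
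\end{cor}

A commutative unital ring has \emph{Bass stable rank one} if, whenever $f,g$ generate the unit ideal, some element $f+gh$ is invertible. Our second result strengthens the corona theorem for $D(\mu)$ in this direction.

\begin{theorem}\label{t2}
Let $\mu$ be any finite positive measure on $\ol\D$. If $f,g\in M\big(D(\mu)\big)$ and $\inf_\D(|f|+|g|)>0$, then there is $h\in M\big(D(\mu)\big)$ such that $f+gh$ is invertible in $M\big(D(\mu)\big)$. In particular, $M\big(D(\mu)\big)$ has Bass stable rank one.
\end{theorem}

These results compare with earlier work as follows.

\begin{itemize}
\item[$\rhd$] Corollary \ref{c1} contains the corona theorems of Tolokonnikov \cite{To91} and Xiao \cite{Xi98} for $\mathscr D_\alpha$, their infinite versions \cite{Tr04,KT13}, and Luo's theorem \cite{Lu22}. Carleson's theorem \cite{Ca62} is an input to the proof.

\item[$\rhd$] The equivalence of the one-function and the full corona theorem was known for quotients $H^\infty/\Theta H^\infty$ \cite{GMN08}, and for complete Nevanlinna--Pick spaces of continuous functions on a compact maximal domain \cite{AHMR17}. Proposition \ref{example} shows that it fails for general complete Nevanlinna--Pick spaces, for which we give no criterion.

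\item[$\rhd$] For $D(\mu)=H^2$, Theorem \ref{t2} is Treil's theorem \cite{Tr92}, which our proof does not use. For finitely atomic $\mu$ on $\T$, Luo \cite{Lu14} deduced it from Treil's theorem. We know of no earlier proof for the classical Dirichlet space.
\end{itemize}

To prove Theorem \ref{t1} we replace a bounded solution of $F\cdot G=1$ by one which is a power series in $F$ with anti-holomorphic coefficients. Two classical ideas enter. One is invariance under co-analytic Toeplitz operators, which goes back to Havin \cite{Ha71} and was applied to multipliers by Lotto and Sarason \cite{LS91}. The other is that the symbols constructed by Adamyan, Arov and Krein \cite{AAK68} inherit regularity from their data; see Peller and Khrushchev \cite{PK82}. The closest antecedents we know are the corona theorems for algebras $H^\infty\cap\ol{\mathcal B}$, where $\mathcal B$ is a Douglas algebra \cite{SW83} or one of Tolokonnikov's generalized Douglas algebras \cite{To92}.

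For Theorem \ref{t2} we keep Treil's general scheme, which is to approximate $\log f$ where $g$ is small and then solve a $\db$-equation. The new step is to obtain the approximation from a linear elliptic equation (Lemma \ref{argument}).

Section 2 contains the tools. Theorem \ref{t1} and Corollary \ref{c1} are proved in Section 3, and Theorem \ref{t2} in Section 4. We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\approx B$ if also $B\lesssim A$.

\section{Multiplier algebra and Hankel operators}

\subsection{Multiplier algebra}
Let $P_+$ be the orthogonal projection of $L^2$ onto $H^2$, and let $P_-=I-P_+$. These projections and complex conjugation act entrywise on columns and matrices. In this subsection $\HH$ satisfies \eqref{class}.

\begin{lemma}\label{test}
Let $\Psi$ be a bounded holomorphic column. Suppose that $\Psi=\sum_k\ol{\Theta_k}\,\Phi_k$ a.e. on $\T$, where the $\Phi_k$ are column multipliers and the $\Theta_k$ are holomorphic matrix functions, bounded in operator norm. Then
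\[
\|\Psi\|_M\le\sum_k\|\Theta_k\|_\infty\|\Phi_k\|_M .
\]
\end{lemma}

\begin{proof}
We first show that every bounded holomorphic matrix function $\Theta$ satisfies
\begin{equation}\label{K}
\|P_+(\ol\Theta x)\|_{\HH\otimes\ell^2}\le\|\Theta\|_\infty\|x\|_{\HH\otimes\ell^2}.
\end{equation}
If $\Theta=\sum_nA_nz^n$ is a polynomial, the operator in question is $\sum_nL^n\otimes\ol{A_n}$. Then \eqref{K} is the operator-valued von Neumann inequality for the contraction $L$. In general, apply this to the Fej\'er means $\Theta^{(N)}$ of $\Theta$. The functions $P_+(\ol{\Theta^{(N)}}x)$ obey the required bound, and their Taylor coefficients converge to those of $P_+(\ol\Theta x)$. Weak compactness gives \eqref{K}.

We may assume that the sum in the lemma is finite, so that the series for $\Psi$ converges uniformly. For $h\in\HH$ we have
\[
\Psi h=P_+(\Psi h)=\sum_kP_+(\ol{\Theta_k}\,\Phi_kh),
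\]
and \eqref{K} applies to each term.
\end{proof}

\begin{lemma}\label{outer}
Let $\delta>0$.
\begin{itemize}
\item[\rm(i)] If $F$ is a column multiplier with $|F|\ge\delta$, and $O$ is an outer function with $|O|=|F|$ on $\T$, then $\|O\|_M\le\|F\|_M$.
\item[\rm(ii)] If $\|\phi\|_M\le1/2$ and $|\phi|\ge\delta$ on $\D$, then there is $a\in M(\HH)$ with $\|a\|_M\le2$, $\|a\|_\infty^2\le1-\delta^2$ and
\begin{equation}\label{inverse}
\|1/\phi\|_M\le\sum_{k\ge0}(1-\delta^2)^{k/2}\|a^k\|_M .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $\T$ we have $O=\ol{(F/O)}\cdot F$, and $\|F/O\|_\infty=1$. Apply Lemma \ref{test}.

(ii) Let $a$ be outer with $|a|^2=1-|\phi|^2$ on $\T$. Then $3/4\le|a|^2\le1-\delta^2$ on $\D$. Apply Lemma \ref{test} to the boundary identities
\[
a=\ol{(1/a)}-\ol{(\phi/a)}\,\phi,\qquad
\frac1\phi=\frac{\ol\phi}{1-|a|^2}=\sum_{k\ge0}\ol{\phi a^k}\,a^k.\qedhere
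\]
\end{proof}

\subsection{Hankel operators}
The next lemma is a form of the construction in \cite{AAK68}. We include a proof.

\begin{lemma}\label{AAK}
Let $\varphi\in L^\infty(\T,\ell^2)$ with $\|\varphi\|_\infty\le1/2$. There are $v\in H^\infty(\ell^2)$ and $\alpha\in H^\infty$, with $|v|\le1$ and $1/2\le|\alpha|\le3/2$ on $\D$, such that
\[
u=\alpha+\varphi\cdot v\ \text{ is unimodular on }\T
\quad\text{and}\quad
\varphi-\ol v/\ol u\in H^\infty(\ell^2).
\]
If $\varphi$ takes values in a closed subspace invariant under conjugation, then so does $v$.
\end{lemma}

\begin{proof}
The Hankel operator $Hh=P_-(\varphi h)$ on scalar $H^2$ has norm at most $1/2$. Put
\[
w=(I-H^*H)^{-1}1,\qquad y=Hw.
\]
Since $H(z^nw)=P_-(z^ny)$, for $n\ge0$ we have
\[
\int_\T z^n\big(|w|^2-|y|^2\big)dm=\langle z^nw,(I-H^*H)w\rangle=\langle z^nw,1\rangle .
\]
This vanishes for $n\ge1$ and is at least $1$ for $n=0$. So the real function $|w|^2-|y|^2$ is a constant which is at least $1$. In particular $|w|\ge\max(1,|y|)$ on $\T$.

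The equation $w-P_+(\ol\varphi\cdot y)=1$ shows that $x=\ol w-\varphi\cdot\ol y$ belongs to $H^2$. On $\T$ we have $\re(xw)\ge|w|^2/2$. Taking Poisson integrals of this inequality, and using $xw\in H^1$, we obtain
\begin{equation}\label{positive}
\re\big(x(z)w(z)\big)\ge\tfrac12\max\big(1,|w(z)|^2\big)\quad\forall\ z\in\D.
\end{equation}
Hence $1/w=x/(xw)\in H^2$. It is bounded on $\T$, so $1/w\in H^\infty$.

Set $v=\ol y/w$ and $\alpha=x/w$. Both have entries in $H^2$, and on $\T$ we have $|v|\le1$ and $\alpha+\varphi\cdot v=\ol w/w$. Thus $u$ is unimodular and $|\alpha|\le3/2$. By \eqref{positive}, $|\alpha|=|xw|/|w|^2\ge1/2$ on $\D$. Finally
\[
\varphi-\ol v/\ol u=\varphi-y/w=P_+(\varphi w)/w,
\]
which is bounded and belongs to $H^2(\ell^2)$. The last assertion follows from the formula for $v$.
\end{proof}

\begin{prop}\label{formula}
Let $F,G_0\in H^\infty(\ell^2)$ satisfy $F\cdot G_0=1$, $\|G_0\|_\infty\le N$ and $|F|=1$ a.e. on $\T$. For each $0<\eta<1$ there are a holomorphic column $\Gamma$ and a holomorphic matrix function $V$, with $\|\Gamma\|_\infty\le\eta$ and $\|V\|_\infty\le8N/\eta$, such that the function
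\[
G=\ol F+\frac{\ol VF}{1-\ol\Gamma\cdot F}\quad\text{on }\T
\]
belongs to $H^\infty(\ell^2)$ and satisfies $F\cdot G=1$.
\end{prop}

\begin{proof}
The matrix $A=G_0\ol F^{\,t}-\ol FG_0^{\,t}$ is antisymmetric, has Hilbert--Schmidt norm at most $2N$, and satisfies $AF=G_0-\ol F$. Put $\varepsilon=\eta/(4N)$. Regard Hilbert--Schmidt matrices as vectors in $\ell^2$, and apply Lemma \ref{AAK} to $\varphi=\varepsilon A$. The resulting matrix $v$ is antisymmetric, so
\[
\varphi\cdot v=\varepsilon\sum_{j,k}A_{jk}v_{jk}=-2\varepsilon\,\ol F\cdot(vG_0).
\]
Define $\Gamma=2\varepsilon\,vG_0/\alpha$ and $V=v/(\varepsilon\alpha)$. These satisfy the stated bounds, and $u=\alpha(1-\Gamma\cdot\ol F)$. By the lemma, the antisymmetric matrix
\[
B=\frac{\varphi-\ol v/\ol u}{\varepsilon}=A-\frac{\ol V}{1-\ol\Gamma\cdot F}
\]
is bounded and holomorphic. Hence so is $G=G_0-BF$. Since $F\cdot BF=0$, we have $F\cdot G=1$.
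\end{proof}

\section{Corona principle}

We use the theorem of Carleson \cite{Ca62}, as extended by Rosenblum \cite{Ro80} and Tolokonnikov \cite{To80}: if $F\in H^\infty(\ell^2)$ and $\delta\le|F|\le1$ on $\D$, then $F\cdot G_0=1$ for some $G_0\in H^\infty(\ell^2)$ with $\|G_0\|_\infty\le C_0(\delta)$, where $C_0(\delta)\ge1$ depends only on $\delta$.

Theorem \ref{t1} follows from the next result, which reduces each corona problem to the inversion of one function.

\begin{theorem}\label{main}
Let $\HH$ satisfy \eqref{class}, and let $F$ be a column with $\|F\|_M\le1$ and $|F|\ge\delta>0$ on $\D$. Let $O$ be an outer function with $|O|=|F|$ on $\T$. If $c=\|1/O\|_M$ is finite, then there is a column multiplier $G$ with
\[
F\cdot G=1\quad\text{and}\quad\|G\|_M\le33\,c^3\,C_0(\delta).
\]
\end{theorem}

\begin{proof}
Since $|O|\le1$, we have $c\ge1$. The column $F_1=F/O$ satisfies $|F_1|=1$ on $\T$, $\|F_1\|_M\le c$ and $F_1\cdot(OG_0)=1$. Apply Proposition \ref{formula} with $N=C_0(\delta)$ and $\eta=1/(2c)$. It gives $G_1\in H^\infty(\ell^2)$ with $F_1\cdot G_1=1$ and
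\begin{equation}\label{series}
G_1=\ol{F_1}+\sum_{k\ge0}(\ol\Gamma\cdot F_1)^k\,\ol VF_1
=\ol{F_1}+\sum_{k\ge0}\ol{(\Gamma^t)^{\otimes k}\otimes V}\;F_1^{\otimes(k+1)} .
\end{equation}
The definition of the column norm gives $\|F_1^{\otimes(k+1)}\|_M\le c^{k+1}$. Therefore Lemma \ref{test} yields
\[
\|G_1\|_M\le1+16cN\sum_{k\ge0}\eta^kc^{k+1}=1+32c^2N.
\]
Take $G=G_1/O$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
The implications (iv)$\Rightarrow$(i)$\Rightarrow$(ii) are immediate. Under (ii) the spectrum of a multiplier $\phi$ is the closure of $\phi(\D)$, and the spectral radius formula gives (iii). Under (iii) the series \eqref{inverse} converges, which gives (ii) after scaling $\phi$.

Finally assume (ii), and let $F$ be as in Theorem \ref{main}. By Lemma \ref{outer}(i), $O\in M(\HH)$. As $O$ is outer, $|O|\ge\delta$ on $\D$. So $1/O\in M(\HH)$, and Theorem \ref{main} gives (iv).
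\end{proof}

\begin{remark}
Conditions (i)--(iii) remain equivalent for any nonzero Banach space which is continuously contained in $H^1$ and invariant under the operators $h\mapsto P_+(\ol\theta h)$, $\theta\in H^\infty$. Indeed, by the closed graph theorem these operators have norm $\lesssim\|\theta\|_\infty$, so Lemma \ref{test} holds up to a constant for scalar series. This suffices for Lemma \ref{outer} with finite columns and other constants. In \eqref{series}, expand $(\ol\Gamma\cdot F_1)^k$ into $n^k$ terms and choose $\eta$ with $n\eta\max_j\|f_j/O\|_M<1$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{c1}]
The sequence $\|z^nh\|^2$ is concave and nonnegative, hence nondecreasing. So
\[
[h]=\big(\|zh\|^2-\|h\|^2\big)^{1/2}
\]
is a continuous Hilbertian seminorm. Concavity gives $[zh]\le[h]$ and $\|M_z^n\|^2=O(n)$. The normalization of the kernel gives
\[
\|h\|^2=|h(0)|^2+\|Lh\|^2+[Lh]^2,
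\]
which implies \eqref{class}. By Richter's theorem \cite[Theorem 1]{Ri88}, if $T$ is a concave operator and $\bigcap_nT^n\HH=\{0\}$, then the spaces $T^n\ker T^*$ span $\HH$. For $T=M_z$ this says that the polynomials are dense. Hence $L^nh\to0$. With
\[
L_\lambda h=\frac{h-h(\lambda)}{z-\lambda}=\sum_{n\ge1}\lambda^{n-1}L^nh,\qquad\lambda\in\D,
\]
we obtain
\begin{equation}\label{norm}
\|h\|^2-\|h\|_{H^2}^2=\sum_{n\ge1}[L^nh]^2=\lim_{r\to1}\int_\T[L_{r\zeta}h]^2\,dm(\zeta).
\end{equation}

We claim that
\begin{equation}\label{vN}
[\phi h]\le\|\phi\|_\infty[h]\quad\forall\ \phi\in M(\HH),\ h\in\HH.
\end{equation}
For polynomials $\phi$ this is von Neumann's inequality. Since $\|M_z^n\|^2=O(n)$, it extends to $\phi$ holomorphic near $\ol\D$. Writing $h_r(z)=h(rz)$, we therefore have $[(\phi h)_r]\le\|\phi\|_\infty[h_r]$ for every multiplier $\phi$. Comparing Taylor coefficients gives
\[
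h-h_r=(1-r)\sum_{n\ge1}r^{n-1}z^nL^nh,
\]
and the series converges in $\HH$. So $[h-h_r]\le(1-r)\sum_nr^{n-1}[L^nh]\to0$ as $r\to1$. The same holds for $\phi h$, and \eqref{vN} follows.

Now let $\phi\in M(\HH)$ with $\|\phi\|_\infty\le1$. We have
\[
L_\lambda(\phi h)=\phi L_\lambda h+h(\lambda)L_\lambda\phi,\qquad
L_\lambda(\phi^n)=\Big(\sum_{j=0}^{n-1}\phi(\lambda)^{n-1-j}\phi^j\Big)L_\lambda\phi .
\]
Using \eqref{vN}, and the first identity for both $\phi^n$ and $\phi$, we get
\[
[L_\lambda(\phi^nh)]\le[L_\lambda h]+n|h(\lambda)|[L_\lambda\phi]
\le(n+1)[L_\lambda h]+n[L_\lambda(\phi h)].
\]
By \eqref{norm}, $\|\phi^n\|_M\le n(3+\|\phi\|_M)$ for $n\ge1$. This proves (iii). It also bounds the right side of \eqref{inverse} in terms of $\delta$ alone. Applying that bound to $O/2$ and using Theorem \ref{main} completes the proof.
\end{proof}

The Pick property cannot take the place of \eqref{class} in Theorem \ref{t1}. To exclude examples made by deleting points, we require as in \cite{AHMR17} that the underlying set be a \emph{maximal domain}. This means that every nonzero bounded functional which is multiplicative on products lying in the space is a point evaluation.

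\begin{prop}\label{example}
There is a normalized complete Nevanlinna--Pick space on a countable maximal domain $X$ such that every multiplier bounded below on $X$ is invertible, but the corona theorem fails for two functions.
\end{prop}

\begin{proof}
Let $\B$ be the unit ball of $\C^2$, and let $\mathscr S$ be the space on $\ol\B$ with kernel
\[
k(z,w)=\sum_{j\ge0}(j+1)^{-5}\langle z,w\rangle^j .
\]
The coefficients are log-convex, so $1-1/k$ is positive semidefinite by Kaluza's lemma \cite[Lemma 7.38]{AM02}. As $k$ is continuous, the unit ball of $\mathscr S$ is equicontinuous. If $R$ is the radial derivative, then $\|f\|=\|(1+R)^3f\|_{H^2(\B)}$ and $\|f\|_\infty+\|Rf\|_\infty\lesssim\|f\|$. By the product rule, $\mathscr S$ is an algebra, and $\|1/f\|\lesssim\delta^{-4}$ whenever $\|f\|\le1$ and $|f|\ge\delta$ on $\B$.

For $n\ge1$ choose a finite $1/n$-dense set $X_n\subseteq\partial\B$, and let $\|\cdot\|_n$ be the quotient norm of $\mathscr S|_{X_n}$. Let $X$ be the disjoint union of the $X_n$ and one further point $*$. Put $K=2^nk$ on $X_n\times X_n$ and $K=1$ elsewhere. Then $1-1/K$ is block diagonal and positive semidefinite, so $K$ is a complete Nevanlinna--Pick kernel normalized at $*$. Since $2^{n-1}k\le2^nk-1\le2^nk$ as kernels,
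\[
\|h\|^2\approx|h(*)|^2+\sum_n2^{-n}\|h\|_n^2,\qquad
\|\phi\|_M\approx|\phi(*)|+\sup_n\|\phi\|_n .
\]
The indicators of points are idempotents with dense span, so $X$ is a maximal domain.

Suppose that $\sup_n\|\phi\|_n\le1$ and $|\phi|\ge\delta$ on $X$. Extend $\phi|_{X_n}$ to $f_n$ in the unit ball of $\mathscr S$. For large $n$, equicontinuity gives $|f_n|\ge\delta/2$ on $\partial\B$. By Hartogs' theorem and the maximum principle applied to $1/f_n$, the same bound holds on $\B$. Hence $\sup_n\|1/\phi\|_n<\infty$.

Now let $\phi_j=z_j$ on each $X_n$ and $\phi_j(*)=1$, for $j=1,2$. Then $|\phi_1|^2+|\phi_2|^2\ge1$ on $X$. Suppose that multipliers $\psi_1,\psi_2$ satisfy $\phi_1\psi_1+\phi_2\psi_2=1$. Bounded extensions of $\psi_j|_{X_n}$ have uniformly convergent subsequences, whose limits $g_j$ are holomorphic in $\B$ and satisfy $z_1g_1+z_2g_2=1$ on $\partial\B$. This identity then holds at the origin, which is impossible.
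\end{proof}

\section{Stable rank}

Let $m_\lambda$ be harmonic measure at $\lambda\in\D$, and let $\|\cdot\|_\lambda$ be the norm of $L^2(m_\lambda)$. For $\varphi\in L^2(\T)$ put
\[
\sigma_\lambda(\varphi)=\inf_{c\in\C}\|\varphi-c\|_\lambda,\qquad
d_\lambda(\varphi)=\inf_{x\in H^2}\|\varphi-x\|_\lambda .
\]
Then
\begin{equation}\label{osc}
\sigma_\lambda(\varphi)^2=d_\lambda(\varphi)^2+d_\lambda(\ol\varphi)^2
=\frac12\iint|\varphi(\zeta)-\varphi(\xi)|^2\,dm_\lambda(\zeta)\,dm_\lambda(\xi).
\end{equation}
Theorem \ref{t2} follows from a statement in which no measure $\mu$ appears.

\begin{theorem}\label{pointwise}
Let $f,g\in H^\infty$ satisfy $0<\delta^2\le|f|^2+|g|^2\le1$ on $\D$. There is $h\in H^\infty$ such that, for all $\lambda\in\D$,
\[
|h(\lambda)|\le C,\qquad|(f+gh)(\lambda)|\ge C^{-1},\qquad
\sigma_\lambda(h)\le C\big(\sigma_\lambda(f)+\sigma_\lambda(g)\big),
\]
where $C$ depends only on $\delta$.
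\end{theorem}

\subsection{Mean oscillation}
Write
\[
\HG\nu(\lambda)=\int_\D\nu(z)\log\left|\frac{1-\ol\lambda z}{z-\lambda}\right|^2dA(z).
\]
If $b\in C^2(\D)$ is bounded, has radial limits a.e., and $\HG(|\partial\db b|)(\lambda)<\infty$, then Green's formula on the disks $r\D$ gives, as $r\to1$,
\begin{equation}\label{green}
\int_\T b\,dm_\lambda-b(\lambda)=\HG(\partial\db b)(\lambda).
\end{equation}
For $x\in H^2$ we have the Littlewood--Paley identity $\sigma_\lambda(x)^2=\HG(|x'|^2)(\lambda)$. We also use Carleson's embedding theorem \cite[Chapters II and VI]{Ga81} in its conformally invariant form
\begin{equation}\label{carleson}
\HG(\nu|x|^2)(\lambda)\lesssim\|\HG\nu\|_\infty\|x\|_\lambda^2\qquad(\nu\ge0,\ x\in H^2).
\end{equation}

In the next two lemmas $\omega:\D\to[0,1]$ is arbitrary, and the constants in the conclusions depend only on those in the hypotheses. The first lemma is a pointwise form of Wolff's estimate (see \cite[Chapter VIII]{Ga81}).

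\begin{lemma}\label{wolff}
Let $b\in C^2(\D)$ be bounded, with radial limits a.e. If $\HG(|\db b|^2+|\partial\db b|)\lesssim\omega^2$ on $\D$, then $d_\lambda(b)\lesssim\omega(\lambda)$ on $\D$.
\end{lemma}

\begin{proof}
The distance $d_\lambda(b)$ is the supremum of $|\int bx\,dm_\lambda|$ over polynomials $x$ with $x(\lambda)=0$ and $\|x\|_\lambda\le1$. By \eqref{green} this integral equals $\HG(x'\db b+x\,\partial\db b)(\lambda)$. By Cauchy--Schwarz its modulus is at most the value at $\lambda$ of
\[
\HG(|x'|^2)^{1/2}\HG(|\db b|^2)^{1/2}+\HG(|x|^2|\partial\db b|)^{1/2}\HG(|\partial\db b|)^{1/2}.
\]
This is $\lesssim\omega(\lambda)$, by \eqref{carleson} and $\omega\le1$.
\end{proof}

\begin{lemma}\label{correct}
If $\varphi\in L^\infty(\T)$ and $d_\lambda(\varphi)\lesssim\omega(\lambda)$ on $\D$, then there is $x\in H^\infty$ with $\|\varphi+x\|_\infty\lesssim1$ and $\sigma_\lambda(\varphi+x)\lesssim\omega(\lambda)$ on $\D$.
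\end{lemma}

\begin{proof}
Since $\sigma_\lambda(P_-\varphi)=d_\lambda(\varphi)\lesssim1$, the BMO norm of $P_-\varphi$ is $\lesssim1$. Fefferman's duality theorem \cite[Chapter VI]{Ga81} gives $\operatorname{dist}(\varphi,H^\infty)\lesssim1$. After subtracting an $H^\infty$ function and dividing by a constant, we may assume $\|\varphi\|_\infty\le1/2$.

Take scalar $v,\alpha,u$ from Lemma \ref{AAK} and put $\varphi_1=\ol vu\in\varphi+H^\infty$. Then $|\varphi_1|\le1$, and
\[
d_\lambda(\varphi_1)=d_\lambda(\varphi),\qquad
d_\lambda(\ol{\varphi_1})\le d_\lambda(\ol u),\qquad
d_\lambda(u)\le d_\lambda(\varphi).
\]
By \eqref{osc} it suffices to prove $d_\lambda(\ol u)\le6d_\lambda(u)$.

Write $u=c+x_1+\ol{x_2}$, where $|c|\le1$ and $x_1,x_2\in H^2$ vanish at $\lambda$. Then $d_\lambda(\ol u)=\|x_1\|_\lambda$ and $d_\lambda(u)=\|x_2\|_\lambda$. Put $y=x_1/\alpha$, which also vanishes at $\lambda$. Since $\re(\ol u\alpha)\ge1/2$ and $\ol ux_1=1-c\ol u-\ol{ux_2}$,
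\[
\tfrac12\|y\|_\lambda^2\le|\langle\ol ux_1,y\rangle_\lambda|
=|c\langle x_2,y\rangle_\lambda+\langle\ol{ux_2},y\rangle_\lambda|
\le2\|x_2\|_\lambda\|y\|_\lambda .
\]
Hence $\|x_1\|_\lambda\le\frac32\|y\|_\lambda\le6\|x_2\|_\lambda$.
\end{proof}

\subsection{Extension of the argument}
Let $F=(f,g)$ be holomorphic near $\ol\D$, with $\delta\le|F|\le1$ on $\ol\D$. Put $\tau=\delta/4$ and
\[
\omega(\lambda)^2=\sigma_\lambda(f)^2+\sigma_\lambda(g)^2=\HG(|F'|^2)(\lambda)\le1 .
\]
From now on the implied constants depend only on $\delta$.

\begin{lemma}\label{argument}
There are a real $\psi\in C^\infty(\ol\D)$ and a continuous branch of $\log f$ on $Z=\{z\in\ol\D:|g(z)|\le\tau/2\}$ such that
\[
\HG\big(|\nabla\psi|^2+|\Delta\psi|\big)\lesssim\omega^2\ \text{ on }\D
\quad\text{and}\quad|\log f-i\psi|\lesssim1\ \text{ on }Z.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: two auxiliary functions.}
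Let $\Sigma=\{w\in\C^2:\delta\le|w|\le1\}$. Choose a real smooth function $\chi_0$ on $\C$, equal to $1$ for $|\zeta|\le2\tau$ and supported in $|\zeta|<3\tau$. On $\Sigma$ we have $|w_1|\ge\delta/2$ whenever $|w_2|\le3\tau$. So
\[
S(w)=\chi_0(w_2)\log|w_1|
\]
is smooth near $\Sigma$, and it is pluriharmonic where $|w_2|<2\tau$.

Choose a smooth convex function $\Lambda$ on $\mathbb R$ which vanishes on $(-\infty,2\tau^2]$ and has $\Lambda'>0$ elsewhere. The function
\[
P(w)=\Lambda\big(|w_2|^2+|w_1w_2|^2\big)
\]
is plurisubharmonic and vanishes on $\Sigma\cap\{|w_2|\le\tau\}$. It is strictly plurisubharmonic on the compact set $\Sigma\cap\{|w_2|\ge2\tau\}$, because $w\mapsto(w_2,w_1w_2)$ is locally biholomorphic there. After multiplying $\Lambda$ by a large constant, the Levi forms of $P+S$ and $P-S$ are nonnegative on $\Sigma$. Since $\Lambda\ge0$, Taylor's formula gives $(\Lambda')^2\lesssim\Lambda$ on $(-\infty,2]$. Therefore $s=S\circ F$ and $p=P\circ F$ satisfy
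\begin{equation}\label{sp}
0\le p\lesssim1,\quad|\nabla s|\lesssim|F'|,\quad|\nabla p|^2\lesssim p|F'|^2,\quad|\Delta s|\le\Delta p\lesssim|F'|^2 .
\end{equation}

\emph{Step 2: an elliptic equation.}
For $0<t\le1$ put $q=p+t$, and solve
\begin{equation}\label{pde}
q\Delta\beta-\beta\Delta p=-\Delta s\ \text{ in }\D,\qquad\beta=0\ \text{ on }\T.
\end{equation}
The operator $\mathcal L=q\Delta-(\Delta p)$ is uniformly elliptic, with smooth coefficients and nonpositive zeroth order term. So there is a real solution $\beta\in C^\infty(\ol\D)$ \cite[Theorems 6.14 and 6.19]{GT}. By \eqref{sp},
\[
\mathcal L(\pm\beta-1)=\Delta p\mp\Delta s\ge0,
\]
and the maximum principle gives $|\beta|\le1$. Then \eqref{pde} gives $|q\Delta\beta|\lesssim|F'|^2$, and \eqref{sp} gives $|\nabla p||\nabla\beta|\lesssim|F'|\,q^{1/2}|\nabla\beta|$. Hence
\[
\Delta(q\beta^2)=2q|\nabla\beta|^2+2\beta q\Delta\beta+4\beta\nabla p\cdot\nabla\beta+\beta^2\Delta p
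\ge q|\nabla\beta|^2-C|F'|^2,
\]
with $C$ depending only on $\delta$. The function $q\beta^2$ is nonnegative and vanishes on $\T$, so $\HG(\Delta(q\beta^2))\le0$ by \eqref{green}. Thus, uniformly in $t$,
\begin{equation}\label{energy}
\HG(q|\nabla\beta|^2)\lesssim\omega^2 .
\end{equation}

\emph{Step 3: the function $\psi$.}
By \eqref{pde} the vector field
\[
Y=\nabla s-\beta\nabla p+q\nabla\beta
\]
has divergence zero. As the disk is simply connected, there is a real $\psi\in C^\infty(\ol\D)$ with $(\psi_x,\psi_y)=(-Y_2,Y_1)$. Differentiation gives $\Delta\psi=2(\beta_xp_y-\beta_yp_x)$. By \eqref{sp},
\[
|\nabla\psi|^2+|\Delta\psi|\lesssim|F'|^2+q|\nabla\beta|^2 .
\]
Together with \eqref{energy}, this proves the first assertion for every $t$.

\emph{Step 4: the choice of $t$.}
On $\Omega=\{z\in\ol\D:|g(z)|<\tau\}$ we have $p=0$ and $s=\log|f|$. By the Cauchy--Riemann equations, the unimodular function $E=e^{i\psi}|f|/f$ satisfies $|\nabla E|=t|\nabla\beta|$ on $\Omega$. Moreover $\beta$ is harmonic in $\Omega\cap\D$, bounded by $1$, and zero on $\T$. Reflection and the interior gradient estimate bound $\nabla\beta$ on each compact subset of $\Omega$, independently of $t$.

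Cover $Z$ by finitely many convex, relatively open subsets of $\ol\D$ whose closures lie in $\Omega$. If $t$ is small enough, then $E$ has oscillation less than $1$ on each component of their union. This $t$ depends on $F$, but the constants above do not depend on $t$. On the union we can now write $E=e^{i\gamma}$ with $\gamma$ continuous and $|\gamma|\le2\pi$. The required branch is $\log f=\log|f|+i(\psi-\gamma)$.
\end{proof}

\subsection{Invertible solutions}

\begin{proof}[Proof of Theorem \ref{pointwise}]
It suffices to treat $f,g$ holomorphic near $\ol\D$. Indeed, in general we solve the problem for the dilates $f_r,g_r$ and take a locally uniform limit of solutions. The last estimate survives because $\sigma_\lambda(f_r)\to\sigma_\lambda(f)$, $\sigma_\lambda(g_r)\to\sigma_\lambda(g)$, and Fatou's lemma applies to $\HG(|h'|^2)$.

Take $\psi$ and $\log f$ from Lemma \ref{argument}. As $\psi$ is real, Lemma \ref{wolff} and \eqref{osc} give $\sigma_\lambda(\psi)\lesssim\omega(\lambda)$. Apply Lemma \ref{correct} to $\psi|_\T$, and set $k=-ix\in H^\infty$. Then $\sigma_\lambda(k)\lesssim\omega(\lambda)$, and $|k-i\psi|\lesssim1$ on $\T$. By \eqref{green}, $\psi$ differs from its Poisson integral by $O(1)$, so $|k-i\psi|\lesssim1$ on $\D$ as well. Consequently
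\[
|\re k|\lesssim1\ \text{ on }\D,\qquad|\log f-k|\lesssim1\ \text{ on }Z\cap\D,\qquad
\HG(|F'|^2+|k'|^2)\lesssim\omega^2 .
\]

Choose a smooth $\chi$ on $\C$, equal to $1$ for $|\zeta|\le\tau/4$ and supported in $|\zeta|<\tau/2$. Define
\[
\rho=\chi(g)(\log f-k),\qquad
\nu=\frac{(\db\chi)(g)}{g}\,\ol{g'}\,(\log f-k),
\]
each extended by zero where its cutoff factor vanishes. These functions are smooth and bounded in $\D$. They satisfy $\db\rho=g\nu$, $|\rho|\lesssim1$ and
\begin{equation}\label{data}
|\nabla\rho|^2+|\Delta\rho|+|\nu|^2+|\partial\nu|\lesssim|F'|^2+|k'|^2 .
\end{equation}
Lemma \ref{wolff}, applied to $\rho$ and $\ol\rho$, gives $\sigma_\lambda(\rho)\lesssim\omega(\lambda)$.

The Cauchy transform of $\nu$ is continuous on $\ol\D$, smooth in $\D$, and has $\db$-derivative $\nu$. By \eqref{data}, Lemma \ref{wolff} applies to it. Adding the $H^\infty$ function from Lemma \ref{correct}, we obtain a bounded function $b$ on $\D$ with
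\[
\db b=\nu,\qquad|b|\lesssim1\ \text{ on }\T,\qquad\sigma_\lambda(b)\lesssim\omega(\lambda).
\]
Then $\kappa=\rho-gb$ belongs to $H^\infty$. Its boundary values and \eqref{osc} show that $\|\kappa\|_\infty\lesssim1$ and $\sigma_\lambda(\kappa)\lesssim\omega(\lambda)$. Put $U=e^{k+\kappa}$. The exponential is Lipschitz on vertical strips, so
\[
|U|\approx1\ \text{ on }\D,\qquad\sigma_\lambda(U)\lesssim\omega(\lambda).
\]

Where $|g|<\tau/4$, the function $b$ is holomorphic and $U=fe^{-gb}$. Let $e_1$ be the entire function $(e^\zeta-1)/\zeta$. The formulas
\[
h=\begin{cases}(U-f)/g&\text{where }|g|>\tau/8,\\
-fb\,e_1(-gb)&\text{where }|g|<\tau/4\end{cases}
\]
agree on the overlap. They define $h\in H^\infty$ with $f+gh=U$, and $|h|\lesssim1$ on $\T$.

On $\T$ each formula is a Lipschitz function of $(f,g,b,U)$. If no single formula applies at both $\zeta$ and $\xi$, then $|g(\zeta)-g(\xi)|\ge\tau/8$. In either case, for a.e. $\zeta,\xi\in\T$,
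\[
|h(\zeta)-h(\xi)|\lesssim|F(\zeta)-F(\xi)|+|b(\zeta)-b(\xi)|+|U(\zeta)-U(\xi)| .
\]
Now \eqref{osc} gives $\sigma_\lambda(h)\lesssim\omega(\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
After multiplying $f$ and $g$ by a common constant, take $h$ from Theorem \ref{pointwise}. For $\phi\in H^\infty$ and $x\in H^2$, the identity
\[
\phi x-\phi(\lambda)x(\lambda)=\phi\,\big(x-x(\lambda)\big)+x(\lambda)\big(\phi-\phi(\lambda)\big)
\]
gives $\big|\sigma_\lambda(\phi x)-|x(\lambda)|\sigma_\lambda(\phi)\big|\le\|\phi\|_\infty\sigma_\lambda(x)$. Apply this to $\phi=h,f,g$, and note that $D_\lambda(x)=\sigma_\lambda(x)^2/(1-|\lambda|^2)$. We obtain
\begin{equation}\label{local}
D_\lambda(hx)\lesssim D_\lambda(x)+D_\lambda(fx)+D_\lambda(gx)\quad\forall\ \lambda\in\D.
\end{equation}

This extends to $\lambda\in\T$, because $D_{r\lambda}(x)\to D_\lambda(x)$ as $r\to1$ for every $x\in H^2$. Indeed, $|\zeta-r\lambda|^2\ge r|\zeta-\lambda|^2$ on $\T$, so $D_{r\lambda}(x)\le r^{-1}D_\lambda(x)$. In the other direction, Fatou's lemma and the formula of Richter and Sundberg \cite{RS91} give
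\[
\liminf_{r\to1}\frac{\HG(|x'|^2)(r\lambda)}{1-r^2}
\ge\int_\D|x'(z)|^2\frac{1-|z|^2}{|z-\lambda|^2}\,dA(z)=D_\lambda(x).
\]
Integrating \eqref{local} against $\mu$ shows that $h\in M\big(D(\mu)\big)$. The multiplier $f+gh$ is bounded below on $\D$, so it is invertible by Corollary \ref{c1}.
\end{proof}

\begin{thebibliography}{AHMR17}

\bibitem[AAK68]{AAK68} V. M. Adamyan, D. Z. Arov and M. G. Krein, Infinite Hankel matrices and generalized Carath\'eodory--Fej\'er and I. Schur problems, \emph{Funct. Anal. Appl.} 2 (1968).

\bibitem[AM02]{AM02} J. Agler and J. E. McCarthy, \emph{Pick Interpolation and Hilbert Function Spaces}, Amer. Math. Soc., 2002.

\bibitem[Al93]{Al93} A. Aleman, \emph{The multiplication operator on Hilbert spaces of analytic functions}, Habilitationsschrift, Hagen, 1993.

\bibitem[AHMR17]{AHMR17} A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, The Smirnov class for spaces with the complete Pick property, \emph{J. Lond. Math. Soc.} 96 (2017); arXiv:1701.07476.

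\bibitem[Ca62]{Ca62} L. Carleson, Interpolations by bounded analytic functions and the corona problem, \emph{Ann. of Math.} 76 (1962).

\bibitem[Ga81]{Ga81} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[GMN08]{GMN08} P. Gorkin, R. Mortini and N. Nikolski, Norm controlled inversions and a corona theorem for $H^\infty$-quotient algebras, \emph{J. Funct. Anal.} 255 (2008).

\bibitem[Ha71]{Ha71} V. P. Havin, On the factorization of analytic functions smooth up to the boundary, \emph{Zap. Nauchn. Sem. LOMI} 22 (1971).

\bibitem[KT13]{KT13} B. Kidane and T. T. Trent, The corona theorem for the multiplier algebras on weighted Dirichlet spaces, \emph{Rocky Mountain J. Math.} 43 (2013).

\bibitem[LS91]{LS91} B. A. Lotto and D. Sarason, Multiplicative structure of de Branges's spaces, \emph{Rev. Mat. Iberoamericana} 7 (1991).

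\bibitem[Lu14]{Lu14} S. Luo, The corona theorem and Bass stable rank for $M(D(\sum_{i=1}^ka_i\delta_{\zeta_i}))$, arXiv:1401.7053.

\bibitem[Lu22]{Lu22} S. Luo, Corona theorem for the Dirichlet-type space, \emph{J. Geom. Anal.} 32 (2022); arXiv:2309.12850.

\bibitem[LR26]{LR26} S. Luo and E. Rydhe, Concave shifts and the complete Nevanlinna--Pick property, arXiv:2611.12778.

\bibitem[PK82]{PK82} V. V. Peller and S. V. Khrushchev, Hankel operators, best approximations, and stationary Gaussian processes, \emph{Russian Math. Surveys} 37 (1982).

\bibitem[Ri88]{Ri88} S. Richter, Invariant subspaces of the Dirichlet shift, \emph{J. Reine Angew. Math.} 386 (1988).

\bibitem[RS91]{RS91} S. Richter and C. Sundberg, A formula for the local Dirichlet integral, \emph{Michigan Math. J.} 38 (1991).

\bibitem[Ro80]{Ro80} M. Rosenblum, A corona theorem for countably many functions, \emph{Integral Equations Operator Theory} 3 (1980).

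\bibitem[SW83]{SW83} C. Sundberg and T. H. Wolff, Interpolating sequences for $QA_B$, \emph{Trans. Amer. Math. Soc.} 276 (1983).

\bibitem[To80]{To80} V. A. Tolokonnikov, Estimates in Carleson's corona theorem and finitely generated ideals of the algebra $H^\infty$, \emph{Funktsional. Anal. i Prilozhen.} 14 (1980).

\bibitem[To91]{To91} V. A. Tolokonnikov, The corona theorem in algebras of bounded analytic functions, \emph{Amer. Math. Soc. Transl.} 149 (1991).

\bibitem[To92]{To92} V. A. Tolokonnikov, Generalized Douglas algebras, \emph{St. Petersburg Math. J.} 3 (1992).

\bibitem[Tr92]{Tr92} S. Treil, The stable rank of the algebra $H^\infty$ equals 1, \emph{J. Funct. Anal.} 109 (1992).

\bibitem[Tr04]{Tr04} T. T. Trent, A corona theorem for multipliers on Dirichlet space, \emph{Integral Equations Operator Theory} 49 (2004).

\bibitem[Xi98]{Xi98} J. Xiao, The $\overline\partial$-problem for multipliers of the Sobolev space, \emph{Manuscripta Math.} 97 (1998).

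\end{thebibliography}
\end{document}
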